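\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Bpa}{B^p_\alpha(\mu)}
\newcommand{\Bpb}{B^p_\beta(\rr^n)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\demo}[1]{\par\smallskip\noindent{\bf #1:}}
\newcommand{\qed}{\ \hfill\mbox{$\square$}\par\smallskip}

\title{Extension theorems of Whitney type\\ by the use of one more variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gudayol extended jets from a compact set $E\subset\rr^n$ by averaging their
Taylor polynomials against $|x-t|^{-q}d\mu(t)$, with $\mu$ a doubling measure.
In this way he obtained Whitney's extension theorem and a version of it for
Besov spaces. We give short proofs of both results. The same average is taken
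at the points of a half-space of $\rr^{n+1}$, where it is smooth, and the
extension is recovered as its boundary value. One estimate for the derivatives
then suffices, and nothing has to be glued along $E$. A variant proves
Whitney's theorem for Lipschitz jets on any closed set, with neither a covering
lemma nor a doubling measure.
\end{abstract}

\section{Introduction}

Suppose that a polynomial $T_t$ is attached to each point $t$ of a closed set
$E\subset\rr^n$. By Whitney's extension theorem, these are the Taylor
polynomials of a single function as soon as they are as compatible as Taylor's
formula demands. The aim of this note is to shorten the proof of this theorem,
in the integral form given to it by Gudayol \cite{Gu}.

The classical proof (\cite{Wh}, \cite[Chapter VI]{St}) has three steps. First,
$\rr^n\setminus E$ is cut into cubes, and the polynomials are blended by a
partition of unity. Second, the derivatives of the blend are estimated off $E$.
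Third, one shows that the blend and the data fit together into a differentiable
function with the right modulus of continuity. This is done by cases, according
to the position of two points relative to $E$ and to each other.

Gudayol replaces the first step by the formula
\begin{equation}\label{defext}
\E(f)(x)=\int_E\frac{T_t(x)}{|x-t|^q}\,d\mu(t)\Big/
\int_E\frac{d\mu(t)}{|x-t|^q},\qquad x\notin E,
\end{equation}
where $E$ is compact and $\mu$ is a doubling measure on $E$. Such a measure
exists by a theorem of Volberg and Konyagin \cite{VK}. His main result
\cite[Theorem 4]{Gu} is that $\E$ is an extension operator for $\Lip_\alpha(E)$.
He also shows \cite[Theorem 5]{Gu} that it extends Besov jets, continuing the
work of Jonsson and Wallin \cite{JW,Jo}. Most of the effort goes into the third
step. The Lipschitz proof separates four positions of a pair of points and
splits the last one in two, and the Besov proof ends with a decomposition into
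sixteen regions.

Related formulas occur elsewhere. For finite $E$, (\ref{defext}) is a weighted
form of Shepard's interpolation with Taylor data (see \cite{Fa}), and Kratsios
and Zimmermann \cite{KZ} have recently built a nonlinear extension formula for
finite sets on the same weights. For Lipschitz functions on metric spaces,
averages against a doubling measure are used by A.~and Yu.~Brudnyi \cite{BB}
and by Bru\`e, Di Marino and Stra \cite{BDS}. The direct proof in \cite{BDS} is
short, but it prescribes no derivatives, and it too estimates separately at the
points of $E$.

Our observation is that the third step can be dropped. We regard $E$ as a
subset of $\rr^{n+1}$, which amounts to replacing $|x-t|$ by
$(|x-t|^2+\eps^2)^{1/2}$ in (\ref{defext}). The resulting function $F(x,\eps)$
is smooth on the half-space $\eps>0$, a convex set that does not meet $E$. The
second step bounds its derivatives by powers of $\eps$. Such bounds force the
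regularity of the boundary value on all of $\rr^n$, by an argument in which $E$
plays no part. The proof of the main theorem is thus reduced to Sections 3
and 4. In Section 5 we remove the doubling measure as well, and in Section 6 we
treat Besov spaces.

The ingredients are not new. Lemma \ref{kernel} is a form of
\cite[Proposition 9]{Gu}, and subtracting a nearby Taylor polynomial is
Whitney's device. The passage from derivative bounds to boundary regularity is
due to Hardy and Littlewood \cite{HL} for H\"older classes, and to Uspenskii
\cite{Us} for Besov spaces (see also \cite{MR}). We prove all of these in the
form in which they are needed. Gudayol himself notes that the argument is
easier for his holomorphic variant, where $E$ lies on the boundary of a ball;
the extra variable puts an arbitrary set in that position. We do not discuss
the holomorphic results \cite[Theorems 7 and 8]{Gu}, which rest on an
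additional assumption on the kernel.

\section{Definitions and statement of results}

\subsection*{Measures and jets}

Let $E\subset\rr^n$ be compact and let $\mu$ be a probability measure with
support $E$. Given $\upsilon,\lambda\ge0$, we write $\mu\in U_\upsilon$,
respectively $\mu\in L_\lambda$, if
\[
\mu(B(s,\rho))\le C(\rho/r)^\upsilon\mu(B(s,r)),\quad\mbox{respectively}\quad
\mu(B(s,\rho))\ge c(\rho/r)^\lambda\mu(B(s,r)),
\]
whenever $s\in E$ and $0<r\le\rho\le1$. By compactness,
$\inf_{s\in E}\mu(B(s,1))>0$. Hence, with other constants, the first inequality
holds for all $0<r\le\rho$, and the second for $\rho$ in any bounded range. If
both hold, then for bounded $r$
\begin{equation}\label{growth}
c\,r^\upsilon\le\mu(B(s,r))\le C r^\lambda,\qquad s\in E.
\end{equation}

Fix $\alpha>0$ and write
\[
\alpha=m+\theta,\qquad m\mbox{ an integer},\quad 0<\theta\le1.
\]
A jet is a family $f=\{f_j\}_{|j|\le\alpha}$ of Borel functions on $E$, indexed
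by $j\in\nn^n$. Its Taylor polynomials and remainders are
\[
T_s(x)=\sum_{|j|\le\alpha}\frac{f_j(s)}{j!}(x-s)^j,\qquad
\Delta_j(s,t)=f_j(t)-D^jT_s(t).
\]
Expanding the polynomial $T_t-T_s$ about $t$ gives
\begin{equation}\label{taylor}
T_t(x)-T_s(x)=\sum_{|j|\le\alpha}\frac{\Delta_j(s,t)}{j!}(x-t)^j.
\end{equation}
The positive constants $c$ and $C$ never depend on the jet or on the points
involved.

\subsection*{Lipschitz spaces}

The space $\Lip_\alpha(E)$ consists of the continuous jets with finite norm
\begin{equation}\label{lipnorm}
\|f\|_\alpha=\sum_{|j|\le\alpha}\Big(\sup_E|f_j|+
\sup_{s\ne t}\frac{|\Delta_j(s,t)|}{|s-t|^{\alpha-|j|}}\Big).
\end{equation}
A function is said to lie in $\Lip_\alpha$ of a ball if it is the component of
order zero of such a jet on the ball. The main theorem is the following form of
\cite[Theorem 4]{Gu}, with the same operator and the same range of $q$.

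\begin{theorem}\label{main}
Let $\mu\in U_\upsilon$, $q>\upsilon+\alpha$ and $f\in\Lip_\alpha(E)$. Put
$g=f_0$ on $E$ and $g=\E(f)$ on $\rr^n\setminus E$. Then $g\in C^m(\rr^n)$,
$D^jg=f_j$ on $E$ for $|j|\le m$, and
\begin{equation}\label{holder}
|D^jg(x)-D^jg(y)|\le C\|f\|_\alpha|x-y|^\theta,\qquad |j|=m,\quad x,y\in\rr^n.
\end{equation}
For every $R>0$ we have $g\in\Lip_\alpha(B(0,R))$, with a jet that agrees with
$f$ on $E$ and has norm at most $C(R)\|f\|_\alpha$.
\end{theorem}

If only Whitney's theorem is wanted, no measure on $E$ is needed. Let $E$ be
any nonempty closed set and $\delta(t)=\mathrm{dist}(t,E)$. Fix a dense
sequence in $E$. For $t\notin E$ let $t^*$ be its first term with
$|t-t^*|<2\delta(t)$, and for $t\in E$ let $t^*=t$. The map $t\mapsto t^*$ is
Borel.

\begin{theorem}\label{free}
For a nonempty closed set $E$ and $q>n+\alpha$, the conclusions of Theorem
\ref{main} hold with $\E(f)(x)$ replaced by
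\[
\int_{\rr^n}\frac{T_{t^*}(x)\,dt}{(|x-t|^2+\delta(t)^2)^{q/2}}\Big/
\int_{\rr^n}\frac{dt}{(|x-t|^2+\delta(t)^2)^{q/2}}.
\]
The constant in (\ref{holder}) depends only on $n$, $\alpha$ and $q$.
\end{theorem}

This formula is a relative of the familiar mollification at a scale
proportional to the distance to $E$ (see \cite[Chapter 3]{Zi}). Here $\delta$
is never differentiated, so it need not be regularized.

\subsection*{Besov spaces}

Let $1\le p<\infty$, $\mu\in U_\upsilon\cap L_\lambda$ and
$\mu[s,t]=\mu(B(s,|s-t|))$. To a jet $f$ we associate the measure
\begin{equation}\label{sigma}
d\sigma(s,t)=\sum_{|j|\le\alpha}
\frac{|\Delta_j(s,t)|^p}{|s-t|^{p(\alpha-|j|)-\lambda}}\,
\frac{d\mu(s)\,d\mu(t)}{\mu[s,t]^2}.
\end{equation}
The diagonal, where every $\Delta_j$ vanishes, is omitted from all such
integrals. The space $\Bpa$ is defined by the norm
\[
\|f\|_{\Bpa}=\sum_{|j|\le\alpha}\|f_j\|_{L^p(\mu)}+\sigma(E\times E)^{1/p}.
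\]
On $\rr^n$ we use the usual Besov space $\Bpb=B^\beta_{p,p}(\rr^n)$. With
$k=[\beta]+1$ and $S_zv=v(\cdot+z)$, it is normed by (see \cite[2.5.12]{Tr})
\[
\|v\|_{\Bpb}^p=\|v\|_p^p+
\int_{|z|<1}\frac{\|(S_z-I)^kv\|_p^p}{|z|^{n+\beta p}}\,dz.
\]
The next result is \cite[Theorem 5]{Gu}, with an explicit range of $q$.

\begin{theorem}\label{besov}
Let $\mu\in U_\upsilon\cap L_\lambda$ with $\lambda\le\upsilon<n$, and let
$\alpha\notin\nn$. Put $\beta=\alpha+(n-\lambda)/p$ and $k=[\beta]+1$, and let
$q\ge2\upsilon+kp$. If $f\in\Bpa$ and $\phi\in C_c^\infty(\rr^n)$, then
\[
\|\phi\,\E(f)\|_{\Bpb}\le C\|f\|_{\Bpa}.
\]
Moreover, for $|j|<\alpha$ and $\mu$-almost every $\xi\in E$,
\begin{equation}\label{trace}
\lim_{\eta\to0}\frac1{|B(\xi,\eta)|}\int_{B(\xi,\eta)}
|D^j\E(f)(x)-f_j(\xi)|^p\,dx=0.
\end{equation}
\end{theorem}

\demo{Remark}
In \cite{Gu} the space $\Bpb$ is defined through (\ref{sigma}), with Lebesgue
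measure, $\lambda=n$ and $\beta$ in place of $\alpha$. For $\beta\notin\nn$
this is the usual space (see \cite{JW}). For $\beta\in\nn$ that norm contains
the terms $\iint|D^jv(s)-D^jv(t)|^p|s-t|^{-n}ds\,dt$ with $|j|=\beta$, whose
sum is infinite for every nonzero $v$ of compact support. So the statement
cannot hold literally with that norm, and we prove it for the usual space.

\section{Technical lemmas}

We write the points of $\rr^{n+1}$ as $X=(x,\eps)$, identify $\rr^n$ with
$\{\eps=0\}$, and let $H=\{\eps>0\}$. For $X\notin E$ put
$\delta=\delta(X)=\mathrm{dist}(X,E)$, so that $\delta\ge|\eps|$, and
\begin{gather*}
h(X)=\int_E\frac{d\mu(t)}{|X-t|^q},\qquad K(X,t)=\frac{|X-t|^{-q}}{h(X)},\\
F(X)=\int_E T_t(x)\,K(X,t)\,d\mu(t).
\end{gather*}
Then $K(X,t)\,d\mu(t)$ is a probability measure. If the $f_j$ are integrable,
$F$ is $C^\infty$ on $\rr^{n+1}\setminus E$, and $F(x,0)=\E(f)(x)$ for
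$x\notin E$. Polynomials in $x$ are regarded as functions of $X$, and $D^a$,
with $a\in\nn^{n+1}$, is a derivative in $X$.

\begin{lemma}\label{kernel}
Let $X\notin E$.
\begin{enumerate}
\item[{\bf (a)}] For every $a$ and every $t\in E$,
$|D^aK(X,t)|\le C_a\delta^{-|a|}K(X,t)$.
\item[{\bf (b)}] If $\mu\in U_\upsilon$ and $q>\upsilon+\alpha$, then
$\int_E|X-t|^\alpha K(X,t)\,d\mu(t)\le C\delta^\alpha$.
\end{enumerate}
\end{lemma}

\demo{Proof}
By homogeneity, and since $|X-t|\ge\delta$, the function $w=|X-t|^{-q}$
satisfies $|D^aw|\le C_a\delta^{-|a|}w$ for all $a$. This property of positive
functions is preserved by integration in $t$ and by products. It is also
preserved by reciprocals, because $D^a(1/w)$ is a linear combination of terms
$w^{-1}\prod_\ell(D^{b_\ell}w/w)$ with $\sum b_\ell=a$. This proves {\bf (a)}.

Let $y\in E$ be nearest to $X$. On $B(y,\delta)$ we have $|X-t|\le2\delta$, so
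\begin{equation}\label{lower}
h(X)\ge(2\delta)^{-q}\mu(B(y,\delta)).
\end{equation}
For $\ell\ge0$, the points $t$ with $2^\ell\delta\le|X-t|<2^{\ell+1}\delta$ lie
in $B(y,2^{\ell+2}\delta)$, whose measure is at most
$C2^{\ell\upsilon}\mu(B(y,\delta))$. They contribute at most
$C\delta^\alpha2^{\ell(\alpha+\upsilon-q)}$ to the integral in {\bf (b)}, and
we sum over $\ell$.\qed

\begin{lemma}\label{basic}
For every $a$, every $X\notin E$ and every $s\in E$,
\[
|D^a(F-T_s)(X)|\le C_a\delta^{-|a|}\sum_{|j|\le\alpha}
\int_E|\Delta_j(s,t)|\,|X-t|^{|j|}K(X,t)\,d\mu(t).
\]
\end{lemma}

\demo{Proof}
Since $K$ has integral $1$, (\ref{taylor}) gives
\[
(F-T_s)(X)=\sum_{|j|\le\alpha}\frac1{j!}
\int_E\Delta_j(s,t)\,(x-t)^jK(X,t)\,d\mu(t).
\]
Differentiate by Leibniz's rule, using Lemma \ref{kernel}{\bf (a)} and the
bound $|D^b(x-t)^j|\le C\delta^{-|b|}|X-t|^{|j|}$.\qed

\section{Proof of theorem \ref{main}}

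We may assume that $\|f\|_\alpha=1$. Given $X\notin E$, apply Lemma \ref{basic}
with a point $s\in E$ nearest to $X$. As $|s-t|\le2|X-t|$, we have
$|\Delta_j(s,t)|\,|X-t|^{|j|}\le C|X-t|^\alpha$, and Lemma
\ref{kernel}{\bf (b)} yields
\begin{equation}\label{key}
|D^a(F-T_s)(X)|\le C_a\delta^{\alpha-|a|}.
\end{equation}
Let $|a|=m+1$. Then $D^aT_s=0$ if $\theta<1$, and $|D^aT_s|\le1$ if $\theta=1$.
Since $\delta\ge\eps$, in either case
\begin{equation}\label{top}
|D^aF(x,\eps)|\le C\eps^{\theta-1}\quad\mbox{on }H,\qquad|a|=m+1.
\end{equation}

Let $u$ be a derivative of $F$ of order $m$. Given $X,Y\in H$, put $L=|X-Y|$
and $e=(0,\dots,0,1)$, and integrate $\nabla u$ along the three segments
joining $X$, $X+Le$, $Y+Le$ and $Y$. By (\ref{top}),
\[
|u(X)-u(Y)|\le C\Big(2\int_0^L\eps^{\theta-1}d\eps+L\cdot L^{\theta-1}\Big)
\le C|X-Y|^\theta.
\]
So the derivatives of order $m$ are bounded and uniformly continuous on every
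half-ball $H\cap\{|X|<R\}$. As half-balls are convex, the same follows for
those of lower order. Therefore, as $\eps\to0^+$, $F(\cdot,\eps)$ converges in
$C^m$ of every ball to a function $G\in C^m(\rr^n)$ that satisfies
(\ref{holder}).

Off $E$ we have $G=F(\cdot,0)=\E(f)$. If $x\in E$, then $x$ is the point of $E$
nearest to $(x,\eps)$, and (\ref{key}) reads
\[
|D^jF(x,\eps)-f_j(x)|\le C\eps^{\alpha-|j|},\qquad|j|\le m.
\]
Hence $D^jG=f_j$ on $E$, and in particular $G=g$.

The last assertion is now Taylor's formula. By (\ref{holder}), the remainders
of the jet $\{D^jg\}_{|j|\le m}$ are at most $C|x-y|^{\alpha-|j|}$, and
expanding about a point of $E$ bounds its components on $B(0,R)$. If $\alpha$
is an integer, a jet also has components with $|j|=\alpha$. For these we take
continuous extensions of the $f_j$ bounded by $1$ (Tietze's theorem), which
changes each remainder by at most $C|x-y|^{\alpha-|j|}$.\qed

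\demo{Remark}
For integer $\alpha$, any bounded components of order $\alpha$ keep
(\ref{lipnorm}) finite. By (\ref{key}) this includes the choice of $f_j$ on $E$
and $D^j\E(f)$ off $E$, which need not be continuous.

\section{Proof of theorem \ref{free}}

For $X\notin E$ and $t\in\rr^n$ put $\tau=(|X-t|^2+\delta(t)^2)^{1/2}$, and now
let
\[
h(X)=\int_{\rr^n}\tau^{-q}dt,\qquad K=\frac{\tau^{-q}}{h(X)},\qquad
F(X)=\int_{\rr^n}T_{t^*}(x)\,K\,dt.
\]
It is enough to prove (\ref{key}) for this $F$, since the rest of Section 4
applies unchanged. Let $s\in E$ be nearest to $X$ and $\delta=\delta(X)$. Then
\[
\delta\le|X-t^*|\le3\tau,\qquad|x-t|+\delta\le4\tau,\qquad
\tau\le3\delta\ \mbox{ for }t\in B(s,\delta).
\]
As $q>n+\alpha$, the first two bounds show that the integrals converge and may
be differentiated under the integral sign. The last two give
$\int\tau^{\alpha-q}dt\le C\delta^{n+\alpha-q}$ and $h(X)\ge c\delta^{n-q}$,
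so that $\int\tau^\alpha K\,dt\le C\delta^\alpha$.

Next, $\tau$ is the distance in $\rr^{n+2}$ from $(X,0)$ to $(t,0,\delta(t))$,
and $\tau\ge\delta/3$. So the proof of Lemma \ref{kernel}{\bf (a)} applies, and
with it that of Lemma \ref{basic}, which gives
\[
|D^a(F-T_s)(X)|\le C_a\delta^{-|a|}\sum_{|j|\le\alpha}
\int_{\rr^n}|\Delta_j(s,t^*)|\,|X-t^*|^{|j|}K\,dt.
\]
Since $|s-t^*|\le2|X-t^*|\le6\tau$, each integrand is at most
$C\|f\|_\alpha\tau^\alpha K$, and (\ref{key}) follows.\qed

\section{Proof of theorem \ref{besov}}

The three segments of Section 4 are replaced by Uspenskii's trace inequality.

\begin{lemma}\label{usp}
Let $V\in C^\infty(H)$, and suppose that $V(x,\eps)\to v(x)$ for almost every
$x$ as $\eps\to0$. Put $\psi(\eps)=\sum_{|a|\le k}\|D^aV(\cdot,\eps)\|_p$. Then
\[
\|v\|_{\Bpb}^p\le C\int_0^1\psi(\eps)^p\,\eps^{(k-\beta)p-1}d\eps.
\]
\end{lemma}

\demo{Proof}
Call the last integral $J$ and suppose it finite. By H\"older's inequality,
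$\int_0^1\eps^{k-1}\psi\,d\eps\le CJ^{1/p}$. For $0<\eta<1$, Taylor's formula
in $\eps$ gives, almost everywhere,
\[
v=\sum_{\ell<k}\frac{(-\eta)^\ell}{\ell!}\partial_\eps^\ell V(\cdot,\eta)
+\frac{(-1)^k}{(k-1)!}\int_0^\eta\eps^{k-1}\partial_\eps^kV(\cdot,\eps)\,d\eps.
\]
Taking norms and averaging over $\eta\in(\frac12,1)$, we get
$\|v\|_p^p\le CJ$. Next take $\eta=|z|$ and apply $(S_z-I)^k$. Since
$\|(S_z-I)^kw\|_p\le C|z|^{k-\ell}\|\nabla^{k-\ell}w\|_p$ for smooth $w$,
\[
\|(S_z-I)^kv\|_p\le C\eta^k\psi(\eta)+C\int_0^\eta\eps^{k-1}\psi(\eps)\,d\eps.
\]
We finish by polar coordinates and Hardy's inequality \cite[Appendix A.4]{St}:
\[
\int_0^1\Big(\int_0^\eta\eps^{k-1}\psi(\eps)\,d\eps\Big)^p
\eta^{-\beta p-1}d\eta\le\beta^{-p}J.
\]
\qed

From now on the hypotheses are those of Theorem \ref{besov}, and
$\|f\|_{\Bpa}=1$. Fix a ball $B_0\subset\rr^n$ containing the support of $\phi$
and all points within distance $1$ of $E$. We only consider
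$X\in(B_0\times[0,1])\setminus E$, so all distances below are bounded. By
(\ref{growth}), an $r$-separated subset of $E$ has at most $Cr^{-\upsilon}$
points. Thus $|E|\le Cr^{n-\upsilon}$ for small $r$, and $E$ has Lebesgue
measure zero.

Instead of choosing the point $s$ in Lemma \ref{basic}, we average over it. Let
\begin{equation}\label{defA}
A_a(X)=D^aF(X)-\int_E(D^aT_s)(x)\,K(X,s)\,d\mu(s).
\end{equation}

\begin{lemma}\label{average}
Write $r=|s-t|$ and $\rho=|X-s|+r$. For $s\in E$ and $|a|\le k$,
\begin{align}
K(X,s)&\le C\Big(\frac{\delta}{|X-s|}\Big)^{q-\upsilon}
\frac1{\mu(B(s,|X-s|))},\label{Kbound}\\
|A_a(X)|^p&\le C\delta^{(k-|a|)p}\iint
\frac{r^{\theta p+\lambda}}{\rho^{(k-m)p+2\lambda}}\,d\sigma(s,t).\label{Abound}
\end{align}
\end{lemma}

\demo{Proof}
If $y\in E$ is nearest to $X$ and $L\ge|X-s|$, then $B(s,L)\subset B(y,3L)$.
So (\ref{lower}) and $U_\upsilon$ give
\[
h(X)\ge c\,\delta^{-q}(\delta/L)^\upsilon\mu(B(s,L)).
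\]
The choice $L=|X-s|$ proves (\ref{Kbound}). Now choose $L=\rho$. Both $|X-s|$
and $|X-t|$ are at least $\delta$, and one of them is at least $\rho/3$. Hence
\[
K(X,s)K(X,t)\le C\frac{(\delta/\rho)^{q-2\upsilon}}{\mu(B(s,\rho))^2}
\le C\frac{(\delta/\rho)^{kp}(r/\rho)^{2\lambda}}{\mu[s,t]^2},
\]
where the second step uses $q\ge2\upsilon+kp$ and $L_\lambda$. Also
$|X-t|^{|j|}\le\rho^{|j|}\le r^{|j|-\alpha}r^\theta\rho^m$ for $|j|\le m$.
Integrating Lemma \ref{basic} against $K(X,s)\,d\mu(s)$ and applying Jensen's
inequality, we find
\[
|A_a(X)|^p\le C\delta^{-|a|p}\sum_{|j|\le m}\iint
\frac{|\Delta_j(s,t)|^p}{r^{p(\alpha-|j|)}}\,r^{\theta p}\rho^{mp}
K(X,s)K(X,t)\,d\mu(s)\,d\mu(t).
\]
The last two displays give (\ref{Abound}).\qed

\demo{Proof of the norm estimate}
Apply Lemma \ref{usp} to $V=\phi(x)F(x,\eps)$, which tends to $\phi\,\E(f)$ off
$E$. By Leibniz's rule it suffices to show that
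\[
\int_0^1\int_{B_0}|D^aF(x,\eps)|^p\,\eps^{(k-\beta)p-1}dx\,d\eps\le C,
\qquad|a|\le k.
\]
We split $D^aF$ by (\ref{defA}). From (\ref{Kbound}) and (\ref{growth}),
$K(X,s)\le C|x-s|^{-\upsilon}$. So, by Jensen's inequality, the $p$-th power of
the modulus of the integral in (\ref{defA}) is at most
$C\sum_j\int|f_j(s)|^p|x-s|^{-\upsilon}d\mu(s)$. Its contribution is bounded
because $\upsilon<n$ and $k>\beta$.

For $A_a$ we use (\ref{Abound}), discarding the bounded factor
$\delta^{(k-|a|)p}$. By the definition of $\beta$, the exponent of $\rho$ there
is
\[
N=(k-m)p+2\lambda=n+(k-\beta)p+(\theta p+\lambda).
\]
Thus the substitution $X=s+rZ$ gives
\[
\int_H\frac{r^{\theta p+\lambda}\,\eps^{(k-\beta)p-1}}{(|X-s|+r)^N}\,dX
=\int_H\frac{Z_{n+1}^{(k-\beta)p-1}}{(|Z|+1)^N}\,dZ.
\]
This is a finite constant, as $k>\beta$ and $\theta p+\lambda>0$. By Fubini's
theorem the contribution of $A_a$ is at most $C\sigma(E\times E)\le C$.\qed

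\demo{Proof of (\ref{trace})}
Let $\xi\in E$, $0<\eta<1$ and $|j|\le m$, and let $M$ denote the mean over
$x\in B(\xi,\eta)\setminus E$. We will use that
\begin{equation}\label{mean}
M\big(|x-s|^{-\gamma}\big)\le C|\xi-s|^{-\gamma},\qquad0\le\gamma<n.
\end{equation}
Indeed, if $|\xi-s|\ge2\eta$ the bound holds pointwise. Otherwise
$B(\xi,\eta)\subset B(s,3\eta)$, and the mean is at most $C\eta^{-\gamma}$.

By (\ref{defA}), (\ref{taylor}) and Jensen's inequality,
\begin{equation}\label{two}
|D^j(F-T_\xi)(x)|^p\le C|A_j(x)|^p+
C\sum_{|i|\le m}\int_E|\Delta_i(\xi,s)|^pK(x,s)\,d\mu(s).
\end{equation}
Put $\kappa=\theta p/2$ and $\gamma=\max(\lambda-\kappa,0)$. In (\ref{Abound})
we have $r\le\rho$, $\delta\le\rho$ and $\delta\le\eta$. As $\kappa\le(k-m)p$,
\[
|A_j(x)|^p\le C\iint(\delta/\rho)^\kappa\rho^{2\kappa-\lambda}\,d\sigma
\le C\eta^\kappa\iint|x-s|^{-\gamma}\,d\sigma(s,t).
\]
For the last term of (\ref{two}), note that
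$\delta|\xi-s|\le\delta(\eta+|x-s|)\le2\eta|x-s|$, and that
$\mu[\xi,s]\le\mu(B(s,2|\xi-s|))$. As $\kappa\le q-\upsilon$, (\ref{Kbound})
and $U_\upsilon$ give, for $s\ne\xi$,
\[
K(x,s)\le\frac{C\eta^\kappa}{|\xi-s|^\kappa\,\mu[\xi,s]}
\Big(1+\frac{|\xi-s|^\upsilon}{|x-s|^\upsilon}\Big).
\]
Taking means in (\ref{two}) and using (\ref{mean}), we obtain
$M(|D^j(F-T_\xi)|^p)\le C\eta^\kappa\Phi(\xi)$, where
\[
\Phi(\xi)=\iint\frac{d\sigma(s,t)}{|\xi-s|^\gamma}+\sum_{|i|\le m}
\int_E\frac{|\Delta_i(\xi,s)|^p}{|\xi-s|^\kappa}\,\frac{d\mu(s)}{\mu[\xi,s]}.
\]
Each of the two terms has $\mu$-integral at most $C\sigma(E\times E)$. For the
first, $\int|\xi-s|^{-\gamma}d\mu(\xi)\le C$ by (\ref{growth}), since
$\gamma=0$ or $\gamma<\lambda$. For the second, compare with (\ref{sigma}),
using $\mu[\xi,s]\le C|\xi-s|^\lambda$ and $\kappa\le p(\alpha-|i|)$. Hence
$\Phi(\xi)<\infty$ for $\mu$-almost every $\xi$. Since $D^jT_\xi(x)\to f_j(\xi)$
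as $x\to\xi$, (\ref{trace}) holds at every such point.\qed

\end{document}
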